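# The weak closure of a set of semimartingale laws with constrained characteristics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\Theta$ be an arbitrary nonempty set of Lévy triplets. We determine the weak closure, on the Skorokhod space, of the set of semimartingale laws whose differential characteristics lie in $\Theta$. No boundedness, convexity or closedness is assumed. It follows that this set of laws is closed if and only if $\Theta$ is closed, convex and contains no half-line. All its limit points are semimartingale laws if and only if the closed convex hull of $\Theta$ contains no line. We also prove existence and duality for semimartingale optimal transport with jumps and unbounded characteristics.

## 1. Introduction

### 1.1 Setting

The path space $\Omega$ is either $\mathbb D([0,\infty),\mathbb R^d)$ or
$$\Omega_T=\{\omega\in\mathbb D([0,T],\mathbb R^d):\omega_T=\omega_{T-}\},$$
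with the $J_1$ topology. The space $\Omega_T$ is closed in $\mathbb D([0,T],\mathbb R^d)$ and carries every law with absolutely continuous characteristics, so nothing is lost by using it. The canonical process is $X$. Under a law $P$ we use the usual augmentation of its filtration; the raw filtration gives the same characteristics [NN, Proposition 2.2].

Fix a smooth, radially nonincreasing $\chi$ with $\chi=1$ on $\{|x|\le1\}$ and $\chi=0$ on $\{|x|\ge2\}$. The truncation function is $h(x)=\chi(x)x$. Let $\Lambda$ be the convex cone of Lévy triplets $\theta=(b,c,F)$, and let $Z^\theta$ be the Lévy process with triplet $\theta$.

We give $\Lambda$ the Polish topology of weak convergence of the laws of $Z_1^\theta$. By [JS, VII.2.9], this is convergence of
$$b,\qquad c+\int hh^\top dF,\qquad \int g\,dF\quad(g\in C_b\text{ vanishing near }0).\tag{1}$$
Since $c$ and $F$ are nonnegative, every half-line in $\Lambda$ has the form $\theta+\mathbb R_+\eta$ with $\eta\in\Lambda\setminus\{0\}$. Every line has a direction of the form $(e,0,0)$.

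An *Itô law* is a semimartingale law whose characteristics $K_t=(B_t,C_t,\nu([0,t]\times\cdot))$ satisfy $dK_t=\theta_t^P\,dt$. Throughout, $\Gamma$ is a nonempty closed set of probability measures on $\mathbb R^d$. We study
$$\mathfrak P_\Gamma(\Theta)=\{P\text{ Itô}:\ P\circ X_0^{-1}\in\Gamma,\ \ \theta^P\in\Theta\ \ P\otimes dt\text{-a.e.}\}.$$

### 1.2 Previous results

Liu and Neufeld [LN] assume that $\Theta$ is convex, is closed in the product topology of $(b,c,F)$, and satisfies
$$\sup_\Theta\Big(|b|+|c|+\int|x|^2\wedge|x|\,dF\Big)<\infty.\tag{B}$$
For compact $\Gamma$, their Theorem 2.5 gives compactness of $\mathfrak P_\Gamma(\Theta)$ under the additional condition
$$\lim_{\delta\downarrow0}\sup_\Theta\int_{|x|\le\delta}|x|^2dF=0.\tag{J}$$
Their Theorem 2.8 shows, under the same standing assumptions but without (J), that compactness is equivalent to closedness of $\Theta$ for (1). Criens and Niemann [CN] obtain related results for path-dependent constraints that are convex, compact and uniformly bounded, with uniformly small tails. See also [CK, §3.1].

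Existence and duality for continuous semimartingale transport go back to Mikami and Thieullen [MT] and Tan and Touzi [TT]. Theorem 2.16 of [LN] allows jumps, under (B) and (J). Hou and Liu [HL, Theorem 2.6] recently reduced the regularity required of the cost to measurability in time and lower semicontinuity in the other variables. They still assume (B) and (J), and allow unbounded characteristics only when there are no jumps [HL, Proposition 2.8].

I know of no earlier characterization of closedness, or description of the closure, for general unbounded $\Theta$.

### 1.3 New results

Write $\widehat\Theta$ for the closed convex hull of $\Theta$ in $\Lambda$.

**Theorem 1.** *Let $\Theta$ be any nonempty subset of $\Lambda$.*

**(a)** *$\mathfrak P_\Gamma(\Theta)$ is closed if and only if $\Theta$ is closed, convex and contains no half-line.*

**(b)** *For compact $\Gamma$, the set $\mathfrak P_\Gamma(\Theta)$ is compact if and only if $\Theta$ is compact and convex.*

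**(c)** *The closure of $\mathfrak P_\Gamma(\Theta)$ consists of Itô laws if and only if $\widehat\Theta$ contains no half-line. In that case it equals $\mathfrak P_\Gamma(\widehat\Theta)$.*

**(d)** *The closure consists of semimartingale laws if and only if $\widehat\Theta$ contains no line. In that case it is the set of all semimartingale laws with initial law in $\Gamma$ such that, almost surely,*
$$\frac{K_t-K_s}{t-s}\in\widehat\Theta\qquad\text{for all }s<t.$$

The sufficiency half of (b) is a modest extension of [LN]. The main new content lies in (a), (c), (d) and the next theorem, from which they follow. That theorem also describes the limits that are not semimartingales.

Let $\mathcal T$ be the space of smooth $\varphi:\mathbb R^d\to\mathbb R$ that are bounded together with all derivatives and satisfy $\varphi(0)=0$. Put
$$\langle\theta,\varphi\rangle=b\cdot\nabla\varphi(0)+\tfrac12\operatorname{tr}(cD^2\varphi(0))+\int\big(\varphi-h\cdot\nabla\varphi(0)\big)dF,
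\qquad\sigma(\varphi)=\sup_{\theta\in\Theta}\langle\theta,\varphi\rangle .$$
For a subspace $E\subset\mathbb R^d$ with orthogonal projection $\pi_E$, let $\mathcal T_E$ consist of those $\varphi\in\mathcal T$ with $\varphi=\varphi\circ\pi_E$ near $0$. Define
$$W_0=\mathbb R^d,\qquad W_{k+1}=\operatorname{span}\{\nabla\varphi(0):\varphi\in\mathcal T_{W_k},\ \sigma(\varphi)<\infty\}.\tag{2}$$
These subspaces decrease, so they are constant from $k=d$ on. Set $W=W_d$ and $\pi=\pi_W$.

Suppose that $\pi X$ is a $P$-semimartingale in the filtration of $X$. Its *$W$-characteristics* $K_t=(B_t,C_t,\nu([0,t]\times\cdot))$ are defined as follows:

- $B$ is the predictable finite variation part of $\pi X-\sum\pi(\Delta X-h(\Delta X))$;
- $C$ is the continuous part of $[\pi X]$;
- $\nu$ is the compensator of the jump measure of the whole process $X$.

The measure $\nu([0,t]\times\cdot)$ integrates $|\pi x|^2\wedge1$ and is finite outside each neighbourhood of $0$. Hence $\langle K_t,\varphi\rangle$ is defined for $\varphi\in\mathcal T_W$. If $X$ is a semimartingale, its ordinary characteristics give the same value.

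Let $\mathfrak R_\Gamma(\Theta)$ be the set of laws with initial law in $\Gamma$ under which $\pi X$ is a semimartingale and, for every $\varphi\in\mathcal T_W$ with $\sigma(\varphi)<\infty$,
$$t\mapsto\langle K_t,\varphi\rangle-t\sigma(\varphi)\quad\text{is a.s. nonincreasing.}\tag{3}$$

**Theorem 2.** *For every nonempty $\Theta\subset\Lambda$, the weak closure of $\mathfrak P_\Gamma(\Theta)$ is $\mathfrak R_\Gamma(\Theta)$.*

**Examples.**

1. In dimension one, let $\Theta$ consist of the triplets $(0,\sum_{n\ge2}a_n,\sum_{n\ge2}a_n\delta_n)$ with $0\le a_n\le1$ and $\sum a_n<\infty$. Volatility and jump intensity are both unbounded, yet $\mathfrak P_\Gamma(\Theta)$ is closed by (a).
2. Let $\Theta=\{(n,0,n\delta_1):n=0,1,\dots\}$. By (d), the closure consists of the laws with initial law in $\Gamma$ under which $X-X_0$ is a simple counting process. Fixed jump times are allowed.
3. Let $\Theta=\{(b,\operatorname{diag}(a),0):a\in\mathbb R_+^d,\ |b_{i+1}|\le a_i\text{ for }1\le i<d\}$. Then $W_k=\operatorname{span}(e_{k+1},\dots,e_d)$, so all $d$ steps in (2) are needed. Only $b_1$ is unconstrained, but the closure contains every law on continuous paths with initial law in $\Gamma$.

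For the transport problem take $\Omega=\Omega_T$. Call $\ell:\Lambda\to[0,\infty]$ *coercive* if it is convex, has compact sublevel sets, and satisfies $\ell(\theta+s\eta)/s\to\infty$ as $s\to\infty$ along every half-line. Let $L:[0,T]\times\Omega\times\Lambda\to[0,\infty]$ be Borel and satisfy:

- **(L1)** $L(t,\omega,\theta)$ is convex in $\theta$ and depends on $\omega$ only through $\omega|_{[0,t]}$.
- **(L2)** For each $t$, $L(t,\cdot,\cdot)$ is lower semicontinuous at every $(\omega,\theta)$ with $\Delta\omega_t=0$.
- **(L3)** $L(t,\omega,\theta)\ge\ell(\theta)$ for some coercive $\ell$.

Put $J(P)=E^P\int_0^TL(t,X,\theta^P_t)dt$ for Itô laws, and $J(P)=\infty$ otherwise. Let $V(\mu_0,\mu_1)$ be the infimum of $J$ over laws with $X_0\sim\mu_0$ and $X_T\sim\mu_1$.

**Theorem 3.** *Under (L1)–(L3), $J$ is convex, and $\{J\le M,\ P\circ X_0^{-1}\in\Gamma\}$ is compact for all $M<\infty$ and compact $\Gamma$. The infimum $V(\mu_0,\mu_1)$ is attained when finite, and*
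$$V(\mu_0,\mu_1)=\sup_{\lambda\in C_b(\mathbb R^d)}\Big\{\int\lambda_0\,d\mu_0-\int\lambda\,d\mu_1\Big\},\qquad
\lambda_0(x)=\inf_{P(X_0=x)=1}\{J(P)+E^P\lambda(X_T)\}.$$
*Conversely, if $L=\ell(\theta)$ is any nonnegative Borel cost for which the compactness assertion holds, then $\ell$ is coercive.*

Under the hypotheses of [LN, Theorem 2.16] or [HL, Theorem 2.6], $\Theta$ is compact in $\Lambda$, and the product topology agrees with (1) on $\Theta$. Taking $\ell=0$ on $\Theta$ and $\ell=L=\infty$ elsewhere recovers both theorems for non-anticipative costs. Non-anticipativity is not listed in those statements, but it is used in the conditional Jensen step of [LN, Lemma 5.2].

Theorem 3 also covers, with no constraint on the triplet, costs bounded below by
$$\Big(|b|+\operatorname{tr}c+\int|x|^2\wedge|x|^\alpha dF\Big)^p,\qquad p>1,\quad0<\alpha\le2.$$

**Sources of the methods.** The smooth supersolutions in Section 4 draw on the convex duality of Fleming and Vermes [FV] and on Krylov's mollification argument [Kr]. The process (9) is Émery's [Em]. Section 6 uses relaxed controls [ENJ], Young measures [Ba], and the duality scheme of [MT, TT].

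## 2. Preliminaries

### 2.1 The cone of triplets

By [JS, VII.2.9], convergence in $\Lambda$ implies convergence of $\int g\,dF$ for every bounded continuous $g$ with $g(x)=o(|x|^2)$ at $0$. Hence each $\langle\cdot,\varphi\rangle$ is continuous. Conversely, the functions $h^i$, $h^ih^j$ and countably many smooth functions vanishing near $0$ generate the topology (1).

Thus $\Lambda$ is a convex topological subspace of the algebraic dual of $\mathcal T$ with its weak\* topology. The Hahn–Banach theorem gives
$$\widehat\Theta=\{\theta\in\Lambda:\langle\theta,\varphi\rangle\le\sigma(\varphi)\text{ for all }\varphi\in\mathcal T\}.\tag{4}$$
By the Lindelöf property, countably many $\varphi$ suffice.

The function $|\theta|=|b|+\operatorname{tr}c+\int|x|^2\wedge1\,dF$ is continuous by (1). A subset of $\Lambda$ is relatively compact if and only if, on that subset,
$$\sup|\theta|<\infty,\qquad\lim_{R\to\infty}\sup F(|x|>R)=0.\tag{5}$$
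Necessity follows from continuity and Dini's theorem. For sufficiency, (5) makes the characteristic exponents equicontinuous at $0$, and weak limits of infinitely divisible laws are infinitely divisible.

A probability on $\Lambda$ that integrates $|\theta|$ has a barycentre in $\Lambda$. Jensen's inequality holds for convex lower semicontinuous functions $\Lambda\to[0,\infty]$, since by Hahn–Banach they are suprema of functions $\langle\cdot,\varphi\rangle+a$.

### 2.2 Standard facts about semimartingales

Write $\mathcal A^\theta f(y)=\langle\theta,f(y+\cdot)-f(y)\rangle$.

**(F1)** [JS, II.2.42] Let $\theta_t$ be predictable, with $|\theta_t|$ locally integrable in time. Then $X$ is a semimartingale with differential characteristics $\theta_t$ if and only if $f(X)-\int\mathcal A^{\theta_t}f(X_{t-})dt$ is a local martingale for all $f\in C_b^\infty$.

**(F2)** [JS, VI.4.18, VI.4.20] A family of Itô laws is tight if its initial laws are tight, the processes $\int_0^\cdot|\theta_t|dt$ are tight in the space of continuous paths, and $\sup E\int_0^SF_t(|x|>R)dt\to0$ as $R\to\infty$ for each $S$.

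**(F3)** [JMP; JS, VI.6.22, VI.6.26] Semimartingales $U^n$ are *predictably uniformly tight* (P-UT) if, for each $S$, the integrals $\int_0^SH\,dU^n$ are bounded in probability, uniformly over $n$ and elementary predictable $|H|\le1$. Suppose also that $Y^n$ is adapted and $(Y^n,U^n)\to(Y,U)$ in law in the Skorokhod space. Then $U$ is a semimartingale in the filtration of $(Y,U)$, and $(Y^n,U^n,[U^n])\to(Y,U,[U])$ in law.

### 2.3 A pathwise form of the constraint

Let $P\in\mathfrak R_\Gamma(\Theta)$. For a fixed path, choose a locally finite measure $A$ on the time axis that dominates $dt$, $|dB|$, $dC$ and all the measures $\nu(dt\times\{|x|>1/k\})$. Differentiation and disintegration give
$$dt=a_t\,A(dt),\qquad dK_t=\dot K_t\,A(dt).$$
We will not need these objects to be measurable in $\omega$.

**Lemma 4.** *For almost every path and $A$-a.e. $t$, the inequality $\langle\dot K_t,\varphi\rangle\le a_t\sigma(\varphi)$ holds simultaneously for all $\varphi\in\mathcal T_W$ with $\sigma(\varphi)<\infty$.*

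*Proof.* For $k\in\mathbb N$ and $q\in\mathbb Q$, consider the set of $\varphi\in\mathcal T$ with $\|\varphi\|_{C^2}\le k$, $\sigma(\varphi)\le q$, and $\varphi=\varphi\circ\pi$ on $\{|x|<1/k\}$. This set is separable in $C^2_{\rm loc}$. By (3), $\langle\dot K_t,\varphi\rangle\le a_tq$ holds on a countable dense subset, for almost every path and $A$-a.e. $t$.

On this set, $|\varphi-h\cdot\nabla\varphi(0)|$ is bounded by a fixed multiple of $|\pi x|^2\wedge1+1_{\{|x|\ge1/k\}}$. Dominated convergence extends the inequality to the whole set. Now let $k$ and $q$ vary. ∎

### 2.4 Reduction to the infinite horizon

Fix $\theta_0\in\Theta$. Extend a law on $\Omega_T$ by appending an independent copy of $Z^{\theta_0}$. This operation is continuous. Restriction to $[0,T]$ is a left inverse, and is continuous at laws with no jump at $T$. Both operations preserve the conditions defining $\mathfrak P_\Gamma(\Theta)$ and $\mathfrak R_\Gamma(\Theta)$. It therefore suffices to prove Theorem 2 on $[0,\infty)$.

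For $\delta>0$ we use the stopping times
$$\tau_0=0,\qquad\tau_{k+1}=\inf\{t>\tau_k:|X_t-X_{\tau_k}|>\delta\}\wedge(\tau_k+\delta).$$
They increase strictly to infinity. On a compact subset of $\Omega$, the number of them in $[0,S]$ is bounded, by the compactness criterion for the $J_1$ topology.

## 3. Every limit belongs to $\mathfrak R_\Gamma(\Theta)$

Let $P_n\in\mathfrak P_\Gamma(\Theta)$ converge to $P$. The initial law of $P$ lies in $\Gamma$. No bound on the characteristics is assumed, so we first derive one from tightness.

**Step 1: a Lyapunov function.** Since $W$ is a fixed point of (2), there are $\varphi_i\in\mathcal T_W$ with $\sigma(\varphi_i)<\infty$ whose gradients $p_i=\nabla\varphi_i(0)$ form a basis of $W$. Choose $r\in(0,1]$ with $\varphi_i=\varphi_i\circ\pi$ on $\{|x|<r\}$ for all $i$. Put
$$N(\theta)=\operatorname{tr}(\pi c\pi)+\int_{|x|<r}|\pi x|^2dF+F(|x|\ge r).$$
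By Taylor's formula, $|\langle\theta,\varphi_i\rangle-p_i\cdot b|$ is at most a constant times $N(\theta)$. So on $\Theta$, $(p_i\cdot b)^+$ is at most a constant times $1+N(\theta)$. Also $|\pi b|$ is at most a constant times $\sum_i|p_i\cdot b|$. Using $|a|=2a^+-a$, we obtain $p\in W$ and $\kappa_1\ge0$ such that
$$|\pi b|\le p\cdot b+\kappa_1(1+N(\theta))\qquad(\theta\in\Theta).\tag{6}$$

Let $M=\kappa_1+1$ and $\delta=\min(r/3,1/(4M))$. Choose $f\in C_b^\infty$ with $f(x)=p\cdot x+M|\pi x|^2$ for $|x|\le2r$. Split the jump integral at $|x|=r$. For a constant $\kappa_2$, all $|y|\le\delta$ and all $\theta\in\Theta$, we get
$$\begin{aligned}\mathcal A^\theta f(y)&\ge p\cdot b-2M\delta|\pi b|+MN(\theta)-\kappa_2F(|x|\ge r)\\&\ge\tfrac12|\pi b|+N(\theta)-\kappa_1-\kappa_2F(|x|\ge r),\end{aligned}\tag{7}$$
where the second line uses (6).

**Step 2: the P-UT property.** Since $2\delta<r$, each interval $(\tau_k,\tau_{k+1}]$ contains at most one jump of size at least $r$. Hence
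$$E^{P_n}\int_{\tau_k}^{\tau_{k+1}}F_t(|x|\ge r)\,dt\le1.$$
Apply Itô's formula to $f(X-X_{\tau_k})$ on this interval. By (7), localization and monotone convergence,
$$E^{P_n}\int_{\tau_k}^{\tau_{k+1}}\big(\tfrac12|\pi b_t|+N(\theta_t)\big)dt\le2\|f\|_\infty+\kappa_1\delta+\kappa_2.\tag{8}$$
Tightness gives $\sup_nP_n(\tau_k\le S)\to0$ as $k\to\infty$. Together with (8), this shows that
$$I_S=\int_0^S(|\pi b_t|+N(\theta_t))\,dt$$
is bounded in probability, uniformly in $n$.

Project the canonical decomposition of $X$ by $\pi$. On $[0,S]$, the variation of the drift and the predictable bracket of the martingale part are bounded by a constant times $I_S$. The variation of the remaining part is at most $\sum_{t\le S}|\Delta X_t|1_{\{|\Delta X_t|>1\}}$, which is bounded on compact subsets of $\Omega$. By Lenglart's inequality, $\pi X$ under $(P_n)$ is P-UT.

By (F3), $\pi X$ is a $P$-semimartingale in the filtration of $X$, and the laws of $(X,[\pi X])$ converge.

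**Step 3: passing the constraint to the limit.** Let $\varphi\in\mathcal T_W$ with $\sigma(\varphi)<\infty$. Put $q=\nabla\varphi(0)$, $Q=D^2\varphi(0)$ and $R(x)=\varphi(x)-q\cdot x-\frac12x\cdot Qx$. Near $0$ we have $R(x)=O(|\pi x|^3)$. Define
$$X^\varphi_t=q\cdot(X_t-X_0)+\tfrac12\operatorname{tr}(Q[\pi X]_t)+\sum_{s\le t}R(\Delta X_s).\tag{9}$$
This is a semimartingale with bounded jumps $\varphi(\Delta X)$. Its predictable finite variation part is $\langle K,\varphi\rangle$.

Replace $R(x)$ by $R(x)(1-\chi(x/\varepsilon))$. The resulting process, jointly with $X$, is a continuous function of $(X,[\pi X])$ [JS, VI.2.8]. For small $\varepsilon$, the error on $[0,S]$ is at most a constant times $\varepsilon\operatorname{tr}[\pi X]_S$. Therefore the laws of $(X,X^\varphi)$ under $P_n$ converge to its law under $P$.

The process $Y_t=X^\varphi_t-t\sigma(\varphi)$ is a local supermartingale under each $P_n$. Stop it at $\inf\{t:|Y_t|\vee|Y_{t-}|\ge a\}$. The stopped process $Y^a$ is a $P_n$-supermartingale bounded by $a+\|\varphi\|_\infty$. For all but countably many $a$, this stopping map is continuous almost surely under the limit law [JS, VI.2.10–2.12]. For such $a$, the inequalities
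$$E[g(X_{s_1},\dots,X_{s_j})(Y^a_t-Y^a_s)]\le0\qquad(s_i\le s<t,\ \ 0\le g\in C_b)$$
pass to the limit whenever the times avoid a countable set.

By right continuity and a monotone class argument, $Y^a$ is a $P$-supermartingale. So $Y$ is a local $P$-supermartingale, and its predictable finite variation part is nonincreasing. This is (3). ∎

## 4. Every law in $\mathfrak R_\Gamma(\Theta)$ is a limit

Fix $P\in\mathfrak R_\Gamma(\Theta)$, with initial law $\mu$. We first approximate one small oscillation of $X$ by a randomized strategy. We then concatenate these strategies, and finally remove the randomization.

### 4.1 One oscillation

A *move* is a triple $m=(\theta,s,r)\in\Theta\times(0,\infty)^2$. It runs a fresh copy of $Z^\theta$ until
$$\rho=s\wedge\inf\{t:|Z_t^\theta|>r\}.$$
Its *outcome* is $(\rho,Z^\theta_\rho)\in\mathbb R^{1+d}$.

A *plan* draws a random seed with finitely many values. It then performs a bounded number of moves, possibly none, from a finite list. Each decision is a Borel function of the seed and the earlier outcomes. Concatenating the moves gives a process $Y$ with $Y_0=0$ and total duration $\zeta$.

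Let $\mathcal S_\delta$ be the set of laws of $(\zeta,Y_\zeta)$ over all plans with $|Y_t|\le3\delta$ for $t<\zeta$. Because of the seed, $\mathcal S_\delta$ is convex. Put
$$\xi_0=(0,X_0),\qquad\xi_{k+1}=(\tau_{k+1}-\tau_k,\ X_{\tau_{k+1}}-X_{\tau_k}).$$

**Lemma 5.** *If $G\in\mathcal F_{\tau_k}$ and $P(G)>0$, then the law of $\xi_{k+1}$ under $P(\cdot\mid G)$ lies in the weak closure of $\mathcal S_\delta$.*

*Proof.* By Hahn–Banach, it suffices to show that for $g\in C_b^\infty(\mathbb R^{1+d})$,
$$E^P[g(\xi_{k+1})\mid G]\le g^*:=\sup_{\gamma\in\mathcal S_\delta}\int g\,d\gamma.\tag{10}$$

*A value function.* Call $m=(\theta,s,r)$ *allowed* at $z=(t,x)$ if $|x|+r<2\delta$. This is an open condition on $z$. Write $T_mu(z)=Eu(z+(\rho,Z^\theta_\rho))$. For a finite set $\mathcal M$ of moves, define
$$u_{\mathcal M,0}=g,\qquad u_{\mathcal M,n+1}(z)=\max\big(\{g(z)\}\cup\{T_mu_{\mathcal M,n}(z):m\in\mathcal M\text{ allowed at }z\}\big).$$
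These functions are bounded by $\|g\|_\infty$ and increase with $\mathcal M$ and $n$. By Fatou's lemma they are lower semicontinuous.

By the Lindelöf property, their supremum $u$ is the limit of an increasing sequence of them. Monotone convergence gives
$$u\ge g,\qquad u(z)\ge T_mu(z)\quad\text{whenever }m\text{ is allowed at }z.\tag{11}$$

Choosing maximizers in the recursion gives a plan with $u_{\mathcal M,n}(z)=Eg(z+(\zeta,Y_\zeta))$ and with $|x+Y|<2\delta$ before $\zeta$. If $|z|\le\delta$, this plan is admissible for $\mathcal S_\delta$. Hence
$$u(z)\le g^*+\operatorname{Lip}(g)|z|\qquad(|z|\le\delta).$$

*Mollification.* Let $v\in C_b^\infty$ be the convolution of $u$ with a smooth probability density supported in $\{|z|\le\varepsilon\}$, where $\varepsilon<\delta/4$. Then
$$v\ge g-\varepsilon\operatorname{Lip}(g),\qquad v(0)\le g^*+\varepsilon\operatorname{Lip}(g).\tag{12}$$
Let $D=\mathbb R\times\{|x|<3\delta/2\}$. The operators $T_m$ commute with convolution, so (11) gives $v\ge T_mv$ on $D$ for every $m=(\theta,s,\delta/4)$.

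Apply Dynkin's formula, divide by $s$, and let $s\downarrow0$. This gives $\partial_tv+\mathcal A^\theta v\le0$ on $D$ for each $\theta\in\Theta$. Writing $v_z(y)=v(t,x+y)-v(t,x)$, we obtain
$$\partial_tv(z)+\sigma(v_z)\le0\qquad(z\in D).\tag{13}$$

*Invariance along $W^\perp$.* Suppose that $\nabla_xv\in W_j$ throughout $D$, as is true for $j=0$. Then $v$ is constant along segments in $D$ with direction in $\{0\}\times W_j^\perp$. Thus $v_z\in\mathcal T_{W_j}$ for $z\in D$. By (13), $\sigma(v_z)<\infty$, so (2) gives $\nabla_xv(z)\in W_{j+1}$. By induction,
$$v_z\in\mathcal T_W\quad\text{and}\quad v(t,x)=v(t,\pi x)\qquad(z=(t,x)\in D).$$

*Verification.* For $t\in[\tau_k,\tau_{k+1}]$, put $z_t=(t-\tau_k,X_t-X_{\tau_k})$. Write $v=\tilde v+w$ with $\tilde v(t,x)=v(t,\pi x)$, so that $w=0$ on $D$.

Itô's formula applies to $\tilde v(z_t)$, because $\pi X$ is a semimartingale. Since $|X-X_{\tau_k}|\le\delta$ on $[\tau_k,\tau_{k+1})$, we also have
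$$w(z_t)=\sum_{\tau_k<s\le t}w\big(z_{s-}+(0,\Delta X_s)\big).$$
The summands are bounded and vanish unless $|\Delta X_s|\ge\delta/2$, so this sum can be compensated using $\nu$.

Adding the two contributions, $v(z_t)$ is a special semimartingale on $[\tau_k,\tau_{k+1}]$ with drift
$$\big(a_t\,\partial_tv(z_{t-})+\langle\dot K_t,v_{z_{t-}}\rangle\big)A(dt).$$
This is nonpositive by Lemma 4 and (13). As $v$ is bounded, $E^P[v(\xi_{k+1})\mid G]\le v(0)$. Now use (12) and let $\varepsilon\downarrow0$ to obtain (10). ∎

### 4.2 Concatenation

A *switching process* starts from $Y_0\sim\mu$, follows a plan whose decisions may also depend on $Y_0$, and then runs $Z^{\theta_0}$ forever. Its seed is independent of $Y_0$.

**Lemma 6.** *$P$ is a weak limit of laws of switching processes.*

*Proof.* Use the Skorokhod metric $d_S$ of [EK, §3.5]. For every $S$ it satisfies
$$d_S(\omega,\omega')\le\sup_{t\le S}|\omega_t-\omega'_t|+e^{-S}.$$
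Fix $\delta>0$ and choose $n$ with $E^Pe^{-\tau_n}\le\delta$.

Given $\varepsilon>0$, partition $\mathbb R^{1+d}$ into finitely many cells of diameter at most $\varepsilon$ and one remainder cell. Choose them so that all boundaries are null for the laws of $\xi_0,\dots,\xi_n$, and so that these variables all avoid the remainder with probability at least $1-\varepsilon$.

Consider $k<n$ and a sequence of cells visited by $(\xi_0,\dots,\xi_k)$ with positive probability. Lemma 5 supplies a plan, admissible for $\mathcal S_\delta$, whose terminal cell distribution is within $\varepsilon/n$ in total variation of the conditional cell distribution of $\xi_{k+1}$. To sequences of probability zero, assign the empty plan.

Start from $\xi'_0=(0,Y_0)$. Having observed the cells of $\xi'_0,\dots,\xi'_k$, run the corresponding plan, and let $\xi'_{k+1}$ be its duration and displacement. After $n$ blocks, continue with $\theta_0$. Only finitely many plans are involved, so this defines a switching process $Y$.

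The cell sequences of $\xi'$ and $\xi$ have laws within $\varepsilon$ in total variation. Hence $(\xi'_0,\dots,\xi'_n)\to(\xi_0,\dots,\xi_n)$ in law as $\varepsilon\to0$.

To a sequence $(s_k,y_k)_{k\le n}$ associate the step path
$$t\mapsto y_0+\sum_{k=1}^ny_k1_{\{s_1+\dots+s_k\le t\}}.$$
This map is $J_1$-continuous where $s_1,\dots,s_n>0$. So the step path of $\xi'$ converges in law to that of $\xi$.

The path $X$ is within $\delta+e^{-\tau_n}$ of its step path. The path $Y$ is within $3\delta+e^{-\zeta_n}$ of its own, where $\zeta_n$ is the total duration of the blocks. Since $\zeta_n\to\tau_n$ in law, the bounded Lipschitz distance between the law of $Y$ and $P$ has upper limit at most $6\delta$. Finally, $\delta$ was arbitrary. ∎

### 4.3 Removing the seed

Suppose the seed is deterministic. Then the switching times are stopping times of the filtration of $Y$, and the triplet in use is predictable in that filtration. So the law of $Y$ belongs to $\mathfrak P_{\{\mu\}}(\Theta)$.

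With a random seed, passing to the filtration of $Y$ averages the triplets, and the average may leave a nonconvex $\Theta$. The next lemma deals with this.

**Lemma 7.** *The law of every switching process $Y$ lies in the closure of $\mathfrak P_{\{\mu\}}(\Theta)$.*

*Proof.* Let the seed $I$ take values in $\{1,\dots,m\}$. In the first two cases below, we construct an initial segment $U$ on $[0,\varepsilon]$ that determines $I$, and set
$$Y^\varepsilon_t=U_{t\wedge\varepsilon}+Y_{(t-\varepsilon)^+}.$$
The pair $(U,I)$ is independent of $Y_0$ and of the Lévy processes used by $Y$. In both cases $\sup_{t\le\varepsilon}|U_t|\to0$ in probability, so $Y^\varepsilon\to Y$ in law.

*Case 1: some $\theta\in\Theta$ has $c\ne0$ or $F(\mathbb R^d)=\infty$.* Take $U=Z^\theta$. The law of $U_\varepsilon$ has no atoms [Sa, Theorem 27.4], so $I$ can be realized as a Borel function of $U_\varepsilon$. The triplet in use is then predictable in the filtration of $Y^\varepsilon$, and the law of $Y^\varepsilon$ lies in $\mathfrak P_{\{\mu\}}(\Theta)$.

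Outside Case 1, each $Z^\theta$ with $\theta\in\Theta$ is a compound Poisson process plus a linear drift $\beta(\theta)=b-\int h\,dF$.

*Case 2: $\beta(\theta')\ne\beta(\theta'')$ for some $\theta',\theta''\in\Theta$.* Let $U$ use $\theta'$ until time $\varepsilon I/m$, and $\theta''$ afterwards. The left derivative of $U-\sum\Delta U$ reveals the triplet in use, and determines $I$ by time $\varepsilon$. Again the triplet is predictable in the filtration of $Y^\varepsilon$. By (F1), the law of $Y^\varepsilon$ lies in $\mathfrak P_{\{\mu\}}(\Theta)$.

*Case 3: $\beta$ is constant on $\Theta$.* Let $\theta^1,\dots,\theta^j$ be the triplets used by $Y$, and let $\kappa$ bound the masses of their Lévy measures $F^i$. Take $\varepsilon=2^{-n}$.

Let $\alpha_{k,i}$ be the conditional expectation, given $(Y_0,Y_\varepsilon,\dots,Y_{k\varepsilon})$, of the time spent using $\theta^i$ in $(k\varepsilon,(k+1)\varepsilon]$. Choose nonnegative Borel versions with $\sum_i\alpha_{k,i}=\varepsilon$ everywhere.

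Define $Y^\varepsilon$ with initial law $\mu$ as follows. On the $k$th interval it uses $\theta^1,\dots,\theta^j$ in turn, for the times $\alpha_{k,i}$ evaluated at its own past grid values. Its law lies in $\mathfrak P_{\{\mu\}}(\Theta)$.

For either process, the number $N$ of jumps in a grid interval satisfies $E[N(N-1)\mid\text{past}]\le\kappa^2\varepsilon^2$. If these jumps are $x_1,\dots,x_N$ and $|f|\le1$, then
$$\Big|f\Big(\sum_lx_l\Big)-f(0)-\sum_l\big(f(x_l)-f(0)\big)\Big|\le3N(N-1).$$
So for both processes, the conditional law of the increment minus $\beta\varepsilon$, given the past grid values, is within $3\kappa^2\varepsilon^2$ in variation norm of
$$\delta_0+\sum_i\alpha_{k,i}\big(F^i-F^i(\mathbb R^d)\delta_0\big).$$
Summing over the intervals, the laws of the two grid sequences up to a fixed time differ by $O(\varepsilon)$ in total variation.

Thus the finite-dimensional distributions converge at dyadic times. The laws of $Y^\varepsilon$ are tight by (F2), so $Y^\varepsilon\to Y$ in law. ∎

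Section 3 and Lemmas 6 and 7 prove Theorem 2.

## 5. Proof of Theorem 1

Fix $\mu\in\Gamma$. In the constructions below, $X_0\sim\mu$ and the Lévy processes are independent.

**(d)** By (4), $\widehat\Theta$ contains a line with direction $(e,0,0)$ exactly when $e\perp W_1$. Thus it contains no line exactly when $W_1=\mathbb R^d$, that is, when $W=\mathbb R^d$. In that case, Theorem 2 and the countable form of (4) give the stated description.

Otherwise take $0\ne e\perp W$ and a continuous function $w$ of infinite variation with $w(0)=0$. The process $X_0+Z^{\theta_0}+we$ has the same filtration and $W$-characteristics as $X_0+Z^{\theta_0}$. Its law therefore lies in $\mathfrak R_\Gamma(\Theta)$. It is not a semimartingale, because deterministic semimartingales have finite variation.

**(c)** Suppose that $\widehat\Theta$ contains no half-line. Then $W=\mathbb R^d$. Let $P\in\mathfrak R_\Gamma(\Theta)$, and apply Lemma 4 together with (4).

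- Where $a_t>0$, we get $\dot K_t/a_t\in\widehat\Theta$.
- Where $a_t=0$, we get $\theta_0+\mathbb R_+\dot K_t\subset\widehat\Theta$, so $\dot K_t=0$.

Hence $K$ is absolutely continuous with density in $\widehat\Theta$, that is, $P\in\mathfrak P_\Gamma(\widehat\Theta)$. The inclusion $\mathfrak P_\Gamma(\widehat\Theta)\subset\mathfrak R_\Gamma(\Theta)$ is immediate from (4).

Conversely, suppose $\theta+\mathbb R_+\eta\subset\widehat\Theta$ with $\eta\ne0$. Then $\langle\eta,\varphi\rangle\le0$ whenever $\sigma(\varphi)<\infty$. Let $\gamma$ be a nonconstant, continuous, nondecreasing singular function with $\gamma(0)=0$. The process
$$X_0+Z_t^\theta+Z^\eta_{\gamma(t)}\tag{14}$$
has characteristics $t\theta+\gamma(t)\eta$. They satisfy (3) but are not absolutely continuous.

**(a)** Sufficiency follows from (c). If $\mathfrak P_\Gamma(\Theta)$ is closed, then (c) shows that $\widehat\Theta$ contains no half-line and that $\mathfrak P_\Gamma(\Theta)=\mathfrak P_\Gamma(\widehat\Theta)$. Apply this to the law of $X_0+Z^\theta$ for $\theta\in\widehat\Theta$. Uniqueness of characteristics gives $\theta\in\Theta$, so $\Theta=\widehat\Theta$.

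**(b)** If $\Theta$ is compact and convex, then (a) gives closedness, and (5) with (F2) gives tightness.

Conversely, compactness of $\mathfrak P_\Gamma(\Theta)$ makes $\Theta$ closed and convex, by (a). Given $\theta_n\in\Theta$, the laws of $X_0+Z^{\theta_n}$ have a convergent subsequence. Along it, $Z_t^{\theta_n}$ converges in law for some $t>0$. The limit is infinitely divisible, so $t\theta_n$ converges in $\Lambda$. Hence $\Theta$ is compact. ∎

## 6. Proof of Theorem 3

**Step 1: uniform superlinearity.** For each $\varepsilon>0$ there is $\kappa_\varepsilon$ with
$$|\theta|\le\varepsilon\ell(\theta)+\kappa_\varepsilon\qquad(\theta\in\Lambda).\tag{15}$$
Otherwise there are $\theta_n$ with $s_n=|\theta_n|\to\infty$ and $\ell(\theta_n)\le s_n/\varepsilon$. Fix $\theta'$ with $\ell(\theta')<\infty$. For $0\le s\le s_n$, convexity gives
$$\ell\big((1-s/s_n)\theta'+s\theta_n/s_n\big)\le\ell(\theta')+s/\varepsilon.$$
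Taking $s=1$ shows that the Lévy measures of $\theta_n/s_n$ have uniformly small tails. By (5), a subsequence of $\theta_n/s_n$ converges to some $\eta$ with $|\eta|=1$. Lower semicontinuity gives $\ell(\theta'+s\eta)\le\ell(\theta')+s/\varepsilon$ for all $s\ge0$. This contradicts coercivity.

**Step 2: tightness.** Consider the laws with $J(P)\le M$ and initial law in a compact $\Gamma$. By (15),
$$\int_s^t|\theta_r^P|\,dr\le\varepsilon\int_0^T\ell(\theta_r^P)\,dr+\kappa_\varepsilon(t-s).$$
So the processes $\int_0^\cdot|\theta_r^P|dr$ are tight in the space of continuous paths. By Jensen's inequality, the mean triplets $T^{-1}E^P\int_0^T\theta^P_tdt$ lie in the compact set $\{\ell\le M/T\}$. Now (5) and (F2) give tightness.

**Step 3: a projection inequality.** Let $m$ be a measure on $[0,T]\times\Omega\times\Lambda$ with marginal $dt\otimes P$ and $\int L\,dm<\infty$. Suppose that
$$E^P[G\,(f(X_t)-f(X_s))]=\int G(\omega)1_{(s,t]}(r)\,\mathcal A^\theta f(\omega_r)\,m(dr,d\omega,d\theta)\tag{16}$$
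for all $f\in C_b^\infty$, all $s<t$, and all bounded $\sigma(X_u:u\le s)$-measurable $G$. We claim that
$$J(P)\le\int L\,dm.\tag{17}$$

Let $q(r,\omega,d\theta)$ be the conditional law of $\theta$ under $m/T$, given the predictable $\sigma$-field of the raw filtration. By (15), it has a barycentre $\bar\theta_r(\omega)$ almost everywhere. Since $\omega_r=\omega_{r-}$ for a.e. $r$, (16) and (F1) show that $P$ is an Itô law with $\theta^P=\bar\theta$.

Let $\omega^{r-}$ be the path frozen at its left limit at time $r$. By (L1), $L(r,\omega,\theta)=L(r,\omega^{r-},\theta)$ holds $m$-a.e. The right side is predictable in $(r,\omega)$, and is convex and lower semicontinuous in $\theta$. Jensen's inequality for $q$ gives (17).

When $J(P)<\infty$, let $m_P$ be the image of $dt\otimes P$ under $(t,\omega)\mapsto(t,\omega,\theta_t^P(\omega))$. It satisfies (16), and $\int L\,dm_P=J(P)$. Since (16) is linear in $(P,m)$, (17) shows that $J$ is convex.

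**Step 4: lower semicontinuity.** Let $P_n\to P$ with $J(P_n)\le M$. The measures $m_n=m_{P_n}$ are tight, because $\int\ell\,dm_n\le M$. Pass to a subsequence converging to some $m$, whose marginal is $dt\otimes P$.

Take $G$ to be a bounded continuous function of finitely many coordinates, and let all times in (16) avoid the fixed discontinuities of $P$. The integrand on the right of (16) is then continuous $m$-a.e. It is bounded by a multiple of $|\theta|$, which is uniformly integrable by (15). So (16) passes to the limit. Right continuity and a monotone class argument extend it to all $s$, $t$ and $G$.

Let $\varrho$ be a metric for the Polish space $\Omega\times\Lambda$, and put
$$L_k(t,z)=k\wedge\inf_{z'}\{L(t,z')+k\varrho(z,z')\}.$$
This function is $k$-Lipschitz in $z$. It is Lebesgue measurable in $t$ by the measurable projection theorem.

Apply Lusin's theorem on a countable dense set of $z$. It shows that $L_k$ is jointly continuous once $t$ is restricted to a compact set whose complement has arbitrarily small measure. All the $m_n$ and $m$ have time marginal $dt$, so Tietze's extension theorem gives $\int L_k\,dm_n\to\int L_k\,dm$. Hence $\int L_k\,dm\le M$.

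By (L2), $L_k\uparrow L$ holds $m$-a.e. Thus $\int L\,dm\le M$, and (17) gives $J(P)\le M$. With Step 2, this proves the compactness assertion.

**Step 5: attainment and duality.** The maps $X_0$ and $X_T$ are continuous on $\Omega_T$. Compactness therefore gives attainment and lower semicontinuity of $V$, and $V$ is convex because $J$ is. For the same reasons,
$$H_\lambda(\mu)=\inf\{J(P)+E^P\lambda(X_T):P\circ X_0^{-1}=\mu\}$$
is convex and lower semicontinuous. It is bounded below. In particular, $\lambda_0(x)=H_\lambda(\delta_x)$ is lower semicontinuous and bounded below.

Extend $V(\mu_0,\cdot)$ by $+\infty$ to the finite signed measures, paired with $C_b$. The Fenchel–Moreau theorem gives
$$V(\mu_0,\mu_1)=\sup_{\lambda\in C_b}\Big\{H_\lambda(\mu_0)-\int\lambda\,d\mu_1\Big\}.$$
This identity also holds when $V(\mu_0,\cdot)\equiv\infty$.

Since $H_\lambda$ is a supremum of continuous affine functions, $H_\lambda(\mu_0)\le\int\lambda_0\,d\mu_0$. For the reverse inequality, let $J(P)<\infty$ with $X_0\sim\mu_0$, and put $P_x=P(\cdot\mid X_0=x)$. Conditioning on $X_0$ does not change the characteristics, so
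$$J(P)+E^P\lambda(X_T)=\int\big(J(P_x)+E^{P_x}\lambda(X_T)\big)\mu_0(dx)\ge\int\lambda_0\,d\mu_0.$$
This proves the duality formula.

**Step 6: necessity of coercivity.** Let $L=\ell(\theta)$, and assume the compactness assertion for $\Gamma=\{\delta_0\}$. Then $J$ is lower semicontinuous on laws starting from $0$.

The map $\theta\mapsto\operatorname{Law}(Z^\theta)$ is a homeomorphism onto a closed set [JS, VII.3.6], and this law has cost $T\ell(\theta)$. So $\ell$ has compact sublevel sets.

We use the following special case of [JS, VII.3.4]. A sum of two independent Lévy processes, run along deterministic continuous clocks, converges in law when the clocks converge uniformly.

Alternate ever faster between $\theta$ and $\theta'$, in proportions $\alpha$ and $1-\alpha$. The laws converge to that of $Z^{\alpha\theta+(1-\alpha)\theta'}$. Lower semicontinuity of $J$ shows that $\ell$ is convex.

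Finally, suppose that superlinearity fails on a half-line. After moving its base point along it, convexity gives $\ell(\theta+s\eta)\le\kappa(1+s)$ for all $s\ge0$. Take $X_0=0$ in (14), and approximate $\gamma$ by its piecewise linear interpolants. The resulting laws have cost at most $\kappa(T+\gamma(T))$. Their limit is not an Itô law, so it has infinite cost. This contradicts lower semicontinuity. ∎
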